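# Unidirectional flow of flat-top solitons over an arbitrarily large velocity ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that wide flat-top solitons of the cubic-quintic nonlinear Schrödinger equation flow in one direction through two reflectionless potential wells. The wells have different widths and any prescribed ratio of depths. Throughout an explicit velocity window, the soliton is transmitted from one side and reflected from the other, and the lost fraction of its norm tends to zero with increasing width. The ratio of the highest to the lowest speed in the window can be made arbitrarily large, and the upper edge of the window is asymptotically sharp.

## I. Introduction

A soliton scattered by a static potential can exchange energy with its internal motion, so the outcome may depend on the side from which it arrives. Asad-uz-zaman and Al Khawaja found such a unidirectional flow for bright solitons in an asymmetric double well [1]. They traced it to a critical velocity combined with a small loss of speed. Their window has a width of about 0.01 near the speed 0.33, and they posed its widening as a problem. The effect was later found with modulated nonlinearity [2] and for two-component solitons [3]. Alotaibi, Al Sakkaf, and Al Khawaja observed it numerically for the flat-top soliton (FTS) of the nonlinear Schrödinger equation (NLSE) with cubic and quintic terms [4]. Their representative window is $0.14<v<0.15$. In their fixed potential it tends to shrink as the FTS widens, and the widest solitons break up.

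Scattering of FTSs and quantum droplets by a single well has been studied in Refs. [5–8]. In particular, Ref. [8] attributes a width-independent reflection threshold to the interaction of the well with the droplet's front. The internal sound modes of such states are described in Refs. [9,10]. Rigorous theories of soliton scattering include those for slowly varying potentials [11] and for fast solitons [12]. We know of no earlier proof of unidirectional flow for FTSs.

Here we give such a proof for the full NLSE with two Pöschl–Teller wells, the family of potentials used in Ref. [4]. The speed ratio $v_{\max}/v_{\min}$, about 1.07 for the window quoted above, can be made as large as desired.

The mechanism differs from that of Ref. [1]. A wide FTS behaves as an elastic rod, and a weak well pulls only on its edges. A narrow well holds the trailing edge, and turns the rod around, if the rod is slow enough. We place a broad well next to the narrow one. For one direction of incidence, the FTS still covers the broad well when its trailing edge reaches the narrow well, so it is fast and escapes. For the other direction it has already left the broad well, so it is slow and bounces back.

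The proof uses Bogomolny's completion of the square [14], a localized momentum identity of the kind used for dark solitons [15], and the classical travelling-wave treatment of the impact of rods [16]. The acoustic limit of the NLSE on a background without edges is treated in Ref. [13].

Section II defines the model. Section III states and proves the result and then discusses its dependence on width and depth. Section IV summarizes.

## II. Setup and theoretical model

After a rescaling and a uniform phase rotation, the NLSE with focusing cubic and defocusing quintic terms reads

$$i\psi_t=-\tfrac12\psi_{xx}+W'(|\psi|^2)\psi+V(x)\psi,\qquad W(\rho)=\tfrac12\rho(1-\rho)^2. \tag{1}$$

Negative $V$ is attractive. The saturation density and the sound speed both equal 1. We write $\rho=|\psi|^2$ and $H=\int(\frac12|\psi_x|^2+W)\,dx$. For $V=0$, the FTS of norm $N$ has density

$$\rho_N(x)=\frac{\tanh^2N}{1+\operatorname{sech}N\,\cosh(2x\tanh N)} \tag{2}$$

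and energy $H=\frac12\tanh N$. For large $N$ its width is approximately $N$. The shape parameter of Ref. [4] is $\gamma=-\tanh^2N$.

We take the double well

$$V=-\alpha^2\operatorname{sech}^2[\alpha(x-\beta)]-\kappa\alpha^2\operatorname{sech}^2\!\Big[\frac{\alpha(x+\beta)}{\omega}\Big],\qquad \omega=\sqrt{\frac{n(n+1)}{2\kappa}}, \tag{3}$$

where $n$ is a large integer. Each well is exactly reflectionless for linear waves. The *narrow* well on the right has order 1, and the *broad* well on the left has order $n$. The depth ratio $\kappa>0$ is arbitrary, so the depths may be equal or slightly different.

We fix a number $\Lambda$ and scale the wells and the speed $v$ with the soliton:

$$\alpha=(\Lambda/N)^{1/3},\qquad \beta=\alpha^{-7/6},\qquad u=N\alpha v. \tag{4}$$

Thus $1/\alpha\ll\beta\ll N$ for large $N$. The FTS is launched from the right (upper signs) or from the left (lower signs):

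$$\psi(x,0)=\sqrt{\rho_N(x-x_0)}\;e^{\mp ivx},\qquad x_0=\pm(N/2+2\beta). \tag{5}$$

The solution is global, remains in every Sobolev space, and conserves $N$ and $H+\int V\rho$ [17]. Put $j=\operatorname{Im}(\bar\psi\psi_x)$ and $\Pi=|\psi_x|^2+\rho^2(\rho-1)$. For every smooth $\varphi(x)$ that is bounded with its derivatives,

$$\frac{d}{dt}\int\varphi\rho=\int\varphi_xj,\qquad \frac{d}{dt}\int\varphi j=\int\varphi_x\Pi-\frac14\int\varphi_{xxx}\rho-\int\varphi\rho V_x. \tag{6}$$

## III. Analytical results

We measure the transport coefficients at $\delta=3\beta/2$, where $V$ is smaller than any power of $1/N$. For incidence from the left,

$$R=\frac1N\int_{-\infty}^{-\delta}\rho\,dx,\qquad T=\frac1N\int_\delta^\infty\rho\,dx .$$

For incidence from the right the two are interchanged.

**Theorem.** *Fix $\kappa>0$, $\Lambda>8$, and $\eta>0$.*

*(i) Let $K$ be a compact subinterval of $\big(2\sqrt\Lambda,\sqrt{\Lambda^2-4\Lambda}\big)$. There is $n_0$ such that the following holds for every $n\ge n_0$, every $N\ge N_0(n)$, and every $u\in K$. For either direction of incidence there is a time $t_*>0$ at which the FTS has left the wells toward the left, with*

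$$T=1-O(N^{-7/9})\ \text{ for incidence from the right},$$
$$R=1-O(N^{-7/9})\ \text{ for incidence from the left}.$$

*At $t_*$ the density is $1+O(N^{-1/6})$ on an interval of length $N[1+O(N^{-2/3})]$ contained in $x<-\delta$. The momentum is $-Nv_{\rm out}$, where $v_{\rm out}>0$ and*

$$u^2-4\Lambda-\eta\le (N\alpha v_{\rm out})^2\le u^2+\eta .$$

*(ii) Let $\varepsilon>0$ and $\Lambda\ge\Lambda_0(\varepsilon)$, and let $K\subset((1+\varepsilon)\Lambda,\infty)$ be compact. For $n\ge n_0$, $N\ge N_0(n)$, and $u\in K$, the FTS is transmitted from both sides with $T=1-O(N^{-7/9})$.*

In the original variables, the window in part (i) is

$$\frac{4\alpha}{N}<v^2<\alpha^4-\frac{4\alpha}{N},\qquad \frac{v_{\max}}{v_{\min}}=\sqrt{\frac{\Lambda}{4}-1}. \tag{7}$$

The proof takes four lemmas. In Lemmas 1–3, constants may depend on $\Lambda,\kappa,n,K$ but not on $N$, and $o(1)$ refers to $N\to\infty$.

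### A. The soliton stays in one piece

**Lemma 1.** *For large $N$ and every $t$ there is an interval $[a,b]$, whose complement we call "out", such that*

$$\int_a^b\!\big[|\psi_x|^2+(\rho-1)^2\big]\le C\alpha,\quad \sup_{[a,b]}|\rho-1|\le C\alpha^{1/2},\quad b-a=N+O(1/\alpha), \tag{8}$$

$$\int_{\rm out}\rho\le C\alpha^{-2/3},\qquad \int_{\rm out}|j|\le C\alpha^{1/6},\qquad \int_{\rm out}|\Pi|\le C, \tag{9}$$

$$\frac{N\alpha^2}{2}\int_a^b\big[j^2+(\rho-1)^2\big]\le\frac{u^2}{2}+N\alpha^2\int_a^b|V|+o(1). \tag{10}$$

*Proof.* Let $r=|\psi|$. Then $|\psi_x|^2=r_x^2+j^2/\rho$ and

$$\tfrac12r_x^2+W\ge\tfrac14\big|\partial_x(1-\rho)^2\big|. \tag{11}$$

Energy conservation gives

$$H\le\tfrac12+\tfrac12Nv^2-\int V\rho\le\tfrac12+C\alpha(1+\max\rho).$$

If $\max\rho\ge1$, Eq. (11) gives $H\ge\frac12+\frac12(\max\rho-1)^2$. Hence $\rho\le C$ and $H\le\frac12+C\alpha$.

Put $\nu=\alpha^{2/3}$. The density reaches $1-\nu$, since otherwise $H\ge\nu^2N/2\to\infty$. Let $a$ and $b$ be the first and last points where $\rho=1-\nu$. Define $h=\pm r_x-r(1-\rho)$, with the upper sign for $x<a$ and the lower sign for $x>b$. Completing the square gives

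$$H=\frac{1-\nu^2}{2}+\frac12\int_{\rm out}h^2+\frac12\int_{\mathbb R}\frac{j^2}{\rho}+\int_a^b\Big(\frac{r_x^2}{2}+W\Big). \tag{12}$$

Each of the three integrals is therefore $O(\alpha)$. With Eq. (11), this proves the first two bounds in Eq. (8).

Let $M=\int_{\rm out}\rho$. Outside $[a,b]$ we have $\rho(1-\rho)=\pm rr_x-rh$, so

$$\nu M\le\int_{\rm out}\rho(1-\rho)\le1+C\sqrt{\alpha M}.$$

Thus $M\le C\alpha^{-2/3}$. The other bounds in Eq. (9) follow from $\int_{\rm out}|j|\le C\sqrt{\alpha M}$ and $|\Pi|\le|\psi_x|^2+\rho(1-\rho)$ outside $[a,b]$.

Since $\int_a^b|\rho-1|\le C\sqrt{N\alpha}\le C/\alpha$, conservation of norm gives the estimate of $b-a$. Finally, $-\int V\rho=\int_a^b|V|+O(\alpha^{4/3})$. Insert this and Eq. (12) into the energy inequality and multiply by $N\alpha^2=\Lambda/\alpha$ to obtain Eq. (10). ∎

To follow the motion, fix a smooth, bounded, odd, nondecreasing function $\chi$ with $\chi(y)=y$ for $|y|\le2$. Define

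$$Z=\int\chi(x/N)\rho\,dx,\qquad p=\alpha\int j\,dx,\qquad \tau=t/N .$$

A dot denotes $d/d\tau$. Initially $Z=x_0+o(1)$ and $|p|=u$.

Suppose that $|Z|\le N$. Lemma 1 then forces $[a,b]\subset[-2N,2N]$, and $a,b=Z\mp N/2+O(1/\alpha)$. Equations (6), (8), and (9), together with $\|V_x\|_2\le C\alpha^{5/2}$ and $\|V_x\|_\infty\le C\alpha^3$, give

$$\alpha\dot Z=p+o(1),\qquad \dot p=N\alpha\,[V(a)-V(b)]+O(\alpha^{1/3}). \tag{13}$$

We also introduce the kinetic energy deficit

$$\Delta=\frac{u^2}{2}+N\alpha^2\int_a^b|V|\,dx-\frac{p^2}{2}. \tag{14}$$

Initially $\Delta=o(1)$. At all times $\Delta\ge-o(1)$, by Eq. (10) and the Cauchy–Schwarz inequality. When the FTS covers the narrow well, that well contributes $2\Lambda$ to the middle term. The broad well contributes $2\kappa\Lambda\omega$.

We divide the range $|Z|\le N/2+2\beta$ into five parts. On the *plateau* $|Z|\le N/2-2\beta$, both wells lie inside the FTS. The four *cells* have length $2\beta$ and are centered at $Z=\pm N/2\pm\beta$. In each cell one edge meets one well.

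### B. There is no drag on the plateau

Crossing the plateau takes a time $t\sim\alpha^{-5}$, which is too long for Eq. (13) to be useful. We need a separate estimate.

**Lemma 2.** *If the FTS enters the plateau with $|p|\ge c>0$, it crosses it, and $p$ changes by $O(\alpha^{1/6})$.*

*Proof.* It suffices to bound the change of $p$ during any stay of duration $t_1\le C\alpha^{-5}$. Indeed, Eq. (13) then shows that the crossing is completed within such a time.

Consider one well $V_w$, with center $x_w$ and width $\omega_w/\alpha$, where $\omega_w=1$ or $\omega$. The interval $I_w=\{|x-x_w|\le\beta/2\}$ lies in $[a,b]$. Let $\sigma$ be a smooth cutoff on the scale $\beta$, supported in $I_w$ and equal to 1 on its middle half. Put

$$y=\frac{\alpha(x-x_w)}{\omega_w},\qquad \mu=\alpha\operatorname{sech}^2y,\qquad D(t)=\int_{I_w}\mu\,\big[|\psi_x|^2+(\rho-1)^2\big]dx .$$

We omit terms that are exponentially small in $\alpha\beta=\alpha^{-1/6}$. With this convention, $|V_x|\le C\alpha^2\mu$ on $I_w$.

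On $I_w$ the velocity field $\vartheta=j/\rho$ is smooth. Subtracting its equation from that of $j$, we find that $q=(\rho-1)\vartheta$ satisfies

$$q_t+\partial_x\Big[S-\tfrac14(\rho-1-\ln\rho)_{xx}\Big]=-(\rho-1)V_x,$$

$$S=(\rho-\tfrac12)\big[\vartheta^2+(\rho-1)^2\big]+\frac{2\rho+1}{8\rho^2}\,\rho_x^2 .$$

Here $S$ is comparable to $|\psi_x|^2+(\rho-1)^2$. Test this equation with $\varphi=\sigma\tanh y$, for which $\varphi_x\ge c'\mu-C/\beta$ on $I_w$ and $|\varphi_{xxx}|\le C\alpha^3$. By Eq. (8),

$$c''D\le\frac{d}{dt}\int\varphi q+\frac{C\alpha}{\beta}+C\alpha^4+C\alpha^2D^{1/2}.$$

Since $|\int\varphi q|\le C\alpha$, it follows that

$$\int D\,dt\le C\big(\alpha+t_1\alpha^{13/6}\big)\le C\alpha^{-17/6}. \tag{15}$$

Next, use the momentum identity in Eq. (6) with $\varphi=\sigma V_w$, and write $\Pi=(\rho-1)+|\psi_x|^2+(\rho+1)(\rho-1)^2$. This gives

$$\int\rho\,\partial_xV_w=\frac{d}{dt}\int\varphi j-\int\varphi_x\big[|\psi_x|^2+(\rho+1)(\rho-1)^2\big]+\int\big(\tfrac14\varphi_{xxx}+\varphi V_x\big)(\rho-1).$$

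We have $|\int\varphi j|\le C\alpha^2$. The second term on the right is $O(\alpha^2D)$, and the third is $O(\alpha^5)$. By Eq. (15), the total impulse exerted by each well is $O(\alpha^{-5/6})$. Multiplication by $\alpha$ proves the lemma. ∎

### C. In a cell the soliton is an elastic rod

By the reflection $x\to-x$, we may assume that the right edge meets the well centered at $x_w$. Put

$$\zeta=\alpha(Z+N/2-x_w),\qquad A=\alpha(b-x_w).$$

The cell is $|\zeta|\le\alpha^{-1/6}$, and $A=\zeta+O(1)$. By Eq. (13),

$$\dot\zeta=p+o(1),\qquad\dot p=f(A)+O(\alpha^{1/3}). \tag{16}$$

Here $f(A)=\Lambda\operatorname{sech}^2A$ for the narrow well and $f(A)=\kappa\Lambda\operatorname{sech}^2(A/\omega)$ for the broad well. Let $\Phi(A)=\int_{-\infty}^Af$. We define the *rod system* by

$$\dot\zeta=p,\qquad \dot p=f(A),\qquad \dot z_k=i\pi kz_k+f(A)\quad(k\ge1),$$
$$A=\zeta+\xi,\qquad \xi=\frac2\pi\sum_{k\ge1}\frac{\operatorname{Im}z_k}{k}. \tag{17}$$

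Its internal energy is $E=\sum_{k\ge1}|z_k|^2$, and $|\xi|\le\sqrt E$. Subscripts $\pm$ denote limits as $\tau\to\pm\infty$.

**Lemma 3.** *Consider a sequence $N\to\infty$ along which $u$ converges and the FTS enters a cell with $(p,\Delta)\to(p_-,\Delta_-)$, where $p_-\ne0$. Along a subsequence, its motion converges to a solution of Eq. (17) on $\mathbb R$ with bounded $p$ and $E$, incoming momentum $p_-$, and $E_-\le\Delta_-$.*

*If this solution has $p_+\neq0$, the FTS leaves the cell in the direction of $p_+$, with*

$$p\to p_+,\qquad\Delta\to\Delta_-+E_+-E_- .$$

*Proof.* We first treat the outer parts of the cell. There $f(A)\le Ce^{-2|\zeta|/\omega}$. As long as $|p|\ge c$, Eq. (16) shows that the change of $p$ across any part of the region $|\zeta|\ge\zeta_0$ is at most

$$C\big(e^{-2\zeta_0/\omega}+\alpha^{1/6}\big)/c. \tag{18}$$

For a large fixed $\zeta_0$, the FTS therefore reaches $|\zeta|=\zeta_0$ with $p$ close to $p_-$. We call that instant $\tau=0$. Since $p$ is bounded, the time of entry into the cell tends to $-\infty$.

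Put $X=(x-x_w)/N$. Let $J=N\alpha j$ and $Q=N\alpha(\rho-1)$ on $[a,b]$, and set both to zero elsewhere. By Eq. (10), they are bounded in $L^2(dX)$. On bounded intervals of $\tau$, the edges are at $X=-1+O(\alpha^2)$ and $X=O(\alpha^2)$. Define

$$z_k=\alpha\int j\cos\pi kX\,dx+i\alpha\int\big(\rho-\mathbf 1_{[x_w-N,\,x_w]}\big)\sin\pi kX\,dx .$$

By Eq. (9), and because the sine vanishes at $X=-1$ and $X=0$,

$$z_k=\int_{-1}^0(J\cos\pi kX+iQ\sin\pi kX)\,dX+o(1),\qquad p=\int_{-1}^0J\,dX+o(1).$$

Apply Eq. (6) with $\varphi=\sin\pi kX$ and $\varphi=\cos\pi kX$. Lemma 1 shows that $\Pi$ differs from $(\rho-1)\mathbf 1_{[a,b]}$ by $O(1)$ in $L^1(dx)$. Also, $\cos\pi kX=1+O(\beta^2/N^2)$ near the wells. Hence

$$\dot z_k=i\pi kz_k+f(A)+o(1).$$

Inserting Lemma 1 into the definition of $Z$ gives

$$\zeta=A+\int_{-1}^0(X+1)Q\,dX+o(1).$$

On $(-1,0)$ we have $X+1=-\frac2\pi\sum_k k^{-1}\sin\pi kX$. The tail of the resulting series is uniformly small because $Q$ is bounded in $L^2$.

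By the Arzelà–Ascoli theorem, $\zeta$, $p$, and every $z_k$ converge locally uniformly along a subsequence. The last identity shows that $A$ also converges locally uniformly, and the limit solves Eq. (17). Bessel's inequality and Eq. (10) give $E\le\lim\Delta$ at each $\tau$.

Equation (18) identifies the incoming momentum of the limit as $p_-$. If $p_+\ne0$, it also carries the FTS from a large fixed $|\zeta|$ to the end of the cell with $p\to p_+$. The formula for $\Delta$ follows from Eq. (14) and the conservation law (21) below. ∎

The rod system can be written as a delay equation. Choose a real function $g$ on $[0,2]$ with Fourier coefficients $z_k(0)$, where $z_0=p$. Extend it by $g(\tau+2)=g(\tau)+2f[\tau]$, where $f[\tau]=f(A(\tau))$. Then

$$z_k(\tau)=\frac12\int_0^2g(\tau+s)e^{-i\pi ks}\,ds$$

for all $\tau$, since both sides obey the same differential equation. Summing the sine series gives

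$$\xi=\frac12\int_0^2(s-1)\,g(\tau+s)\,ds,\qquad \dot A=g+f[\tau]. \tag{19}$$

Because $f[\tau]$ decays exponentially in the past,

$$g(\tau)=g_-(\tau)+2\sum_{m\ge1}f[\tau-2m], \tag{20}$$

where $g_-$ has period 2 and mean $p_-$, and $E_-=\frac14\int_0^2(g_--p_-)^2$.

Parseval's identity reads $p^2/2+E=\frac14\int_\tau^{\tau+2}g^2$. Differentiating it, and separately integrating Eq. (19) over one period, we obtain

$$\frac{p^2}{2}+E-\Phi(A)=\text{const},\qquad A(\tau+2)-A(\tau)=p(\tau)+p(\tau+2). \tag{21}$$

### D. Scattering of the rod

The momentum $p$ is increasing and bounded, so $p_+$ exists. We say that the rod *passes* if $p_+p_->0$ and *bounces* if $p_+p_-<0$. The case $p_->0$ describes a leading edge, and $p_-<0$ describes a trailing edge.

**Lemma 4.** *Let $E_-\le E_0$. The constants below depend only on $\Lambda$, $\kappa$, and $E_0$.*

*(a) Narrow well, leading edge. If $p_->0$, the rod passes and $E_+-E_-\le2\Lambda$.*

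*(b) Narrow well, high speed. If $|p_-|$ is large, the rod passes and $|E_+-E_-|\le C|p_-|^{-1/2}$.*

*(c) Broad well. Suppose that $G_-=p_-^2/2-\Phi(\zeta_-)$ lies in $[1/E_0,E_0]$. If $\omega$ is large, the rod passes and $|E_+-E_-|\le C\omega^{-1/2}$.*

*(d) Narrow well, slow trailing edge. Let $p_-=-U$ with $\sqrt{2\Lambda}<U\le U_1<\Lambda$. If $E_-$ is sufficiently small in terms of $U_1$ and $\Lambda$, the rod bounces and $E_+-E_-\le2\Lambda$.*

*(e) Narrow well, trailing edge above threshold. Let $p_-=-U$ with $U\ge(1+\varepsilon)\Lambda$ and $\Lambda\ge\Lambda_0(\varepsilon)$. If $E_-\le1/9$, the rod passes.*

*Proof of (a).* We have $p_+\ge p_-$ and $\Phi(\infty)=2\Lambda$. The claim follows from Eq. (21).

*Proof of (b).* Suppose that $E\le E_0+1$ and $|p-p_-|\le1$ up to time $\tau$. Then $\xi$ is bounded and $|\dot\zeta|\ge|p_-|/2$. Hence $f[s]\le Ce^{-|p_-||s-s_0|}$ for $s\le\tau$, where $s_0\le\tau$ minimizes $|\zeta|$. It follows that $|p-p_-|\le C/|p_-|$. By Eq. (20),

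$$\big|\sqrt{E}-\sqrt{E_-}\big|\le\sum_{m\ge1}\|f\|_{L^2(\tau-2m,\,\tau-2m+2)}\le C|p_-|^{-1/2}.$$

For large $|p_-|$ these bounds improve the assumptions, so by continuity they hold for all $\tau$.

*Proof of (c).* Put

$$G=\frac{p^2}{2}-\Phi(\zeta),\qquad \theta=-\frac{2}{\pi^2}\sum_{k\ge1}\frac{\operatorname{Re}z_k}{k^2}.$$

Then $|\theta|\le\sqrt E$ and $\dot\theta=\xi-f(A)/3$. Suppose that $G_-/2\le G\le G_-+\kappa^2\Lambda^2+1$ up to time $\tau$. Equation (21) gives

$$E=E_-+G_--G+\Phi(A)-\Phi(\zeta)\le C+C\sqrt E .$$

Thus $E$, $\xi$, and $\theta$ are bounded independently of $\omega$. Since $2\Phi\ge\omega f$, we also have

$$\max\{G_-,\,\omega f(\zeta)\}\le p^2\le C\omega .$$

In particular, $p$ keeps its sign. The corrected energy $\tilde G=G-f(\zeta)^2/6-pf'(\zeta)\theta$ satisfies

$$\frac{d\tilde G}{d\tau}=p\big[f(A)-f(\zeta)-f'(\zeta)\xi\big]+\frac p3f'(\zeta)\big[f(A)-f(\zeta)\big]-\theta\big[f(A)f'(\zeta)+p^2f''(\zeta)\big].$$

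We have $|f'|\le Cf/\omega$ and $|f''|\le Cf/\omega^2$, and $f$ changes by a bounded factor between $\zeta$ and $A$. Every term is therefore at most $C\omega^{-3/2}|p|f(\zeta)$.

Now $\int|p|f(\zeta)\,d\tau\le2\kappa\Lambda\omega$ and $|pf'(\zeta)\theta|\le C\omega^{-1/2}$. Hence

$$G=G_-+f(\zeta)^2/6+O(\omega^{-1/2}).$$

For large $\omega$ this improves the assumption, so it holds for all $\tau$. The rod passes, and $E_+-E_-=G_--G_+=O(\omega^{-1/2})$.

*Proof of (d).* Write $g_-=-U+\dot w$, where $w$ has period 2 and $w(0)=0$. Then $|w|\le\int_0^2|\dot w|\le\lambda$, with $\lambda=3\sqrt{E_-}$. The function $B=A-w$ is continuously differentiable, and

$$\dot B=-U+f[\tau]+2\sum_{m\ge1}f[\tau-2m]. \tag{22}$$

Take $E_-$ so small that $\Lambda\operatorname{sech}^2(2\lambda)>U_1$. Whenever $B=\lambda$, we have $0\le A\le2\lambda$ and hence $\dot B>0$. Since $B$ starts from $+\infty$, it follows that $B>\lambda$ at all times. The edge never crosses the center of the well.

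To estimate the rebound speed, put $B_0=\lambda+\frac12\ln(8\Lambda/U)$, so that

$$f[\tau]\le\tfrac12Ue^{-2(B-B_0)}.$$

We claim that $\dot B\le-U/3$ until $B$ reaches $B_0$. This holds in the remote past. If it holds up to time $\tau$, Eq. (22) gives

$$\dot B\le-\frac U2+\frac{U}{e^{4U/3}-1}<-\frac U3,$$

because $U>4$. This proves the claim. Let $\tau_0$ be the first time at which $B=B_0$. Then

$$f[s]\le\tfrac12Ue^{-2U(\tau_0-s)/3}\quad(s\le\tau_0),\qquad p(\tau_0)\le-U+\tfrac34. \tag{23}$$

Since $w$ is periodic, the second identity in Eq. (21) yields

$$p_+\ge p(\tau_0+2)=B(\tau_0+2)-B_0-p(\tau_0)\ge U-\frac34-\frac12\ln\frac{8\Lambda}{U}.$$

For $y\ge1$ one has $\frac34+\frac12\ln 8y<2y$. Therefore $p_+\ge U-2\Lambda/U>0$, and the rod bounces. By Eq. (21),

$$E_+-E_-=\tfrac12(U^2-p_+^2)\le2\Lambda .$$

*Proof of (e).* Now $\lambda\le1$, and the derivation of Eq. (23) is unchanged. On $[\tau_0,\tau_0+1]$, Eq. (23) bounds the delayed term in Eq. (22) by 1. Thus $\dot B\le-\varepsilon\Lambda/2$ there, once $\varepsilon\Lambda\ge2$.

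Let $I(\tau)=p(\tau)+U=\int_{-\infty}^\tau f$. Using $f[\tau]\le4\Lambda e^{2-2|B|}$, we obtain

$$I(\tau_0+1)\le I_0:=1+8e^2/\varepsilon,\qquad B(\tau_0+1)\le3-\varepsilon\Lambda/2 .$$

Equations (19) and (20) give $|\xi|\le1+I$. For large $\Lambda$, and as long as $I\le I_0+1$, we therefore have

$$A(\tau)\le C_\varepsilon-\tfrac12\varepsilon\Lambda-\tfrac12U(\tau-\tau_0-1)\qquad(\tau\ge\tau_0+1).$$

The additional impulse is then at most $4e^{2C_\varepsilon-\varepsilon\Lambda}$, which is less than 1 for large $\Lambda$. Hence $I\le I_0+1$ at all times, and $p_+<0$. ∎

### E. Proof of the theorem

Fix a large $n$. If the assertion failed for arbitrarily large $N$, it would fail along a sequence with $u$ convergent in $K$. We follow that sequence through the cells, passing to a subsequence each time by Lemma 3. At every step $0\le E_-\le\Delta_-$, and the deficit changes by $E_+-E_-$. By Lemma 2, crossing the plateau leaves it unchanged.

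Suppose that $\Delta_-\le2\Lambda+\eta'$, where $\eta'$ is small enough that $\min_Ku^2>4\Lambda+2\eta'$. Two kinds of encounter are then almost lossless.

- **An edge meets the broad well.** By Eq. (14), $G_-$ lies between $u^2/2-\Delta_-$ and $u^2/2+2\Lambda$. Lemma 4(c) applies.
- **An edge meets the narrow well while the broad well is covered.** Here $p_-^2\ge4\kappa\Lambda\omega$, and Lemma 4(b) applies.

In both cases the FTS passes, and $\Delta$ changes by $O(\omega^{-1/4})$. The constant in this estimate is independent of $n$.

*Incidence from the right.* The leading edge first crosses the narrow well. By Lemma 4(a), the FTS passes with $\Delta\le2\Lambda$. This edge then crosses the broad well, and the FTS traverses the plateau. The trailing edge crosses the narrow well while the broad well is covered, and finally crosses the broad well. The last three encounters are almost lossless, so the FTS exits to the left.

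*Incidence from the left.* The leading edge crosses the broad well and then, with that well covered, the narrow well. After the plateau, the trailing edge crosses the broad well. These three encounters are almost lossless, so $\Delta=O(\omega^{-1/4})$.

The trailing edge now reaches the narrow well with the broad well uncovered. By Eq. (14),

$$U^2=u^2+4\Lambda-2\Delta .$$

In part (i), $2\Lambda<U^2\le\max_Ku^2+4\Lambda<\Lambda^2$ for large $n$. By Lemma 4(d), the FTS bounces, with $\Delta\le2\Lambda+O(\omega^{-1/4})$.

It now moves to the left. Its left edge crosses the broad well, and the FTS traverses the plateau again. Its right edge crosses the narrow well while the broad well is covered, and finally crosses the broad well. These encounters are almost lossless, so the FTS exits to the left.

Both histories end at a time $t_*$ at which $Z=-N/2-2\beta$ and $p<0$. The limiting deficit satisfies $0\le\Delta\le2\Lambda+O(\omega^{-1/4})$. No well is covered, so $p^2=u^2-2\Delta$. This gives the bounds on $v_{\rm out}$ for large $n$.

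Moreover, $b=-2\beta+O(1/\alpha)<-\delta$. By Eq. (9), the fraction of the norm in $x>-\delta$ is $O(\alpha^{-2/3}/N)=O(N^{-7/9})$. Equation (8) gives the stated shape. Thus the assertion holds along the subsequence, a contradiction. This proves part (i).

In part (ii), incidence from the right is treated in the same way. For incidence from the left, $U\ge u>(1+\varepsilon)\Lambda$ at the fourth encounter. Lemma 4(e) then shows that the FTS passes and exits to the right, and Lemma 1 gives the estimate of $T$. ∎

### F. Dependence on width and depth

**Corollary.** *For every depth ratio $\kappa$, wells of the form (3) can be chosen for each large $N$ so that the flow is unidirectional on an interval of speeds with $v_{\max}/v_{\min}\to\infty$ as $N\to\infty$. The transmission from the right and the reflection from the left tend to 1 uniformly on this interval.*

*Proof.* For each integer $\Lambda>36$, apply the theorem with $K=[3\sqrt\Lambda,\Lambda/2]$. Choose increasing thresholds $N_\Lambda\to\infty$ beyond which both coefficients exceed $1-1/\Lambda$. For a given $N$, use the largest $\Lambda$ with $N_\Lambda\le N$. The speed ratio is $\sqrt\Lambda/6$, which tends to infinity. ∎

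For example, the window (7) spans a factor of ten in speed when $\Lambda=404$. The window depends only on the soliton width and the narrow well, and not on the depth ratio. For large $\Lambda$, parts (i) and (ii) together locate its upper edge at $v\simeq\alpha^2$, which is the depth of the narrow well divided by the sound speed.

These results are consistent with the narrowing reported in Ref. [4], where the potential is held fixed as the FTS widens. Here the wells become shallower with increasing $N$. The available energy is then far below the cost of creating a new pair of edges, which is why the FTS cannot break up.

## IV. Conclusions

We have proved that two reflectionless Pöschl–Teller wells transmit a wide FTS from one side and reflect it from the other. This holds throughout the explicit window (7), with transport coefficients $1-O(N^{-7/9})$ and for any ratio of depths. When the wells are scaled with the soliton, the speed ratio of the window grows without bound.

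The result is asymptotic, and the thresholds $n_0$ and $N_0$ are not computed. The gain is in the ratio of speeds, while the speeds themselves are of order $N^{-2/3}$ at fixed $\Lambda$. The lower edge of the window is only a sufficient condition. As in numerical studies, the coefficients are evaluated at a finite time after the FTS has left the wells.

The theorem does not cover the deep wells of equal width used in Ref. [4]. Explaining why the flow disappears there at particular soliton widths remains open.
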